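\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dv}{div}

\title{On the strict monotonicity of Steklov--Dirichlet eigenvalues and trace constants for the $p$-Laplacian in eccentric shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the best constant in the Sobolev trace inequality for $W^{1,p}$-functions on a ball which vanish on a smaller ball inside it. We prove that this constant strictly decreases as the inner ball moves away from the center. The result holds for all radii, all $p>1$, all subcritical trace exponents, and all dimensions, in both Euclidean and hyperbolic space. It contains the monotonicity conjectured for the first Steklov--Dirichlet eigenvalue of eccentric annuli, and extends it to the $p$-Laplacian. The proof consists in sliding a center of rotation from the center of the outer ball to that of the inner one.
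\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be the Euclidean space $\mathbb R^N$ or the hyperbolic space $\mathbb H^N$, $N\geqslant2$, with metric $g$. Let $B\subset M$ be an open ball of radius $R$, and fix $r\in(0,R)$ and a ray issuing from the center of $B$. For $s\in[0,R-r)$, let $c_s$ be the point of this ray at distance $s$ from the center. Denote by $K_s$ the closed ball of radius $r$ centered at $c_s$, and put $\Omega_s=B\setminus K_s$.

Let $p>1$. Set $p_*=\frac{(N-1)p}{N-p}$ for $p<N$, and $p_*=+\infty$ otherwise. For $q\in[1,p_*)$ we define
\begin{equation}\label{eq:sigma}
\sigma_{p,q}(s)=\min\left\{\int_B|\nabla_g u|_g^p\,dv_g:\ u\in V_s,\ \|u\|_{L^q(\partial B)}=1\right\},
\end{equation}
where $V_s=\{u\in W^{1,p}(B):u=0\text{ a.e. in }K_s\}$. Thus $\sigma_{p,q}(s)$ is the best constant of the trace embedding $V_s\to L^q(\partial B)$. For $q=p$ it is the first eigenvalue of the Steklov--Dirichlet problem
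\begin{equation*}
\left\{
\begin{aligned}
\Delta_pu&=0&&\text{in }\Omega_s,\\
u&=0&&\text{on }\partial K_s,\\
|\nabla_g u|_g^{p-2}\partial_\nu u&=\sigma|u|^{p-2}u&&\text{on }\partial B,
\end{aligned}
\right.
\end{equation*}
where $\Delta_p$ is the $p$-Laplacian of $M$ and $\nu$ is the outward unit normal. We are concerned with the following question:
\begin{center}
\textit{Does $\sigma_{p,q}(s)$ decrease along the whole way from the concentric position to the touching one?}
\end{center}
Our main result answers it affirmatively.

\begin{thm}\label{thm:1}
Let $M=\mathbb R^N$ or $\mathbb H^N$, $N\geqslant2$, $0<r<R$, $p>1$, and $q\in[1,p_*)$. Then $\sigma_{p,q}$ is continuous and strictly decreasing on $[0,R-r)$. Moreover,
\begin{equation}\label{eq:dini}
\limsup_{\tau\to0+}\frac{\sigma_{p,q}(s+\tau)-\sigma_{p,q}(s)}{\tau}<0\quad\text{for all }s\in(0,R-r).
\end{equation}
In particular, the concentric shell is the unique maximizer.
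\end{thm}

When the Dirichlet condition is imposed on both spheres, the analogous question goes back to Hersch \cite{hersch}. It was answered in \cite{ramm,harrell,kesavan} for the Laplacian, in \cite{chorwad,ABS} for the $p$-Laplacian, and in \cite{BK} for least energy levels of superlinear problems. The Laplacian with the Neumann condition on the outer sphere was treated in \cite{AAK}.

The Steklov--Dirichlet problem has been studied in the linear case $p=q=2$. The maximality of the concentric shell is due to Verma and Santhanam \cite{verma} and Ftouhi \cite{ftouhi} in $\mathbb R^N$, and to Seo \cite{seo} in two-point homogeneous spaces. These results do not compare two eccentric positions. Hong, Lim, and Seo \cite{HLS} studied the conjecture that $\sigma_{2,2}$ is decreasing, computed the shape derivative, and gave numerical evidence. For subsequent work on the linear problem we refer to \cite{GP,HLL} and to the recent preprint \cite{han}; we make no claim of priority for $p=q=2$. The monotonicity for the Laplacian with the Steklov condition on both spheres was recently proved by Diao and Zhang \cite{diao} by means of harmonic expansions. As far as we know, the monotonicity of $\sigma_{p,q}$ has not been established for any pair $(p,q)\neq(2,2)$.

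In the Dirichlet case, one compares the eigenfunction with its reflection in a hyperplane through $c_s$. The two functions are ordered on the outer sphere because one of them vanishes there. The Steklov condition provides no such ordering, and series expansions are of no use for $p\neq2$. We obtain the required information from a property of the mixed problem
\begin{equation}\label{M}\tag{$\mathcal M$}
\Delta_pu=0\ \text{ in }\Omega_s,\qquad u=0\ \text{ on }\partial K_s,\qquad|\nabla_gu|_g^{p-2}\partial_\nu u=h\ \text{ on }\partial B.
\end{equation}
Polar angles are always measured from the direction of the fixed ray, so that the angle $0$ corresponds to the thinnest part of the shell. We call $h$ \textit{admissible} if $h\geqslant0$, $h\not\equiv0$, $h\in L^{q/(q-1)}(\partial B)$ for some $q\in(1,p_*)$, and $h$ is a nondecreasing function of the polar angle at the center of $B$. By strict convexity, \eqref{M} then has a unique weak solution in $V_s$, and this solution is axially symmetric.

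\begin{thm}\label{thm:2}
Let $s\in(0,R-r)$, let $h$ be admissible, and let $u$ solve \eqref{M}. Denote by $\theta\in[0,\pi]$ the polar angle in geodesic polar coordinates centered at $c_s$. Then $\partial_\theta u\geqslant0$ in $\Omega_s$, and the restriction of $|\nabla_gu|_g$ to $\partial K_s$ is a strictly increasing function of $\theta$.
\end{thm}

Thus angular monotonicity of the datum about the \textit{outer} center yields angular monotonicity of the solution about the \textit{inner} center. To prove this, we differentiate $u$ along rotations about an intermediate point, and move this point from one center to the other. The continuation argument is modeled on the method of moving planes. Its main ingredient is the boundary formula \eqref{eq:touch}, which prevents the derivative from acquiring a first zero on the outer sphere.

In the remaining steps we use two known devices. Strictness is extracted from a neighborhood of the Dirichlet boundary, where the equation does not degenerate, as in \cite{ABS,BK}. Possible nonuniqueness in \eqref{eq:sigma} is handled, as in Bobkov and Kolonitskii \cite{BK}, by estimating a Dini derivative with a Hadamard-type formula for a single symmetrized minimizer.

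\medskip
Section~\ref{sec:rot} contains the identities for rotational derivatives. In Section~\ref{sec:slide}, we carry out the sliding argument and prove Theorem~\ref{thm:2}. Theorem~\ref{thm:1} is proved in Section~\ref{sec:pert}. Symmetrization and regularity are discussed in Appendix~\ref{sec:app}.

\section{Derivatives along rotations}\label{sec:rot}

We treat both geometries at once. Multiplying $g$ by a constant does not affect our assertions, so we may assume that, for some $\kappa\in[0,1)$,
$$
M=\{x\in\mathbb R^N:\kappa|x|^2<1\},\qquad g=\ell^2dx^2,\qquad\ell=\frac1{1-\kappa|x|^2},\qquad B=\{|x|<1\}.
$$
The value $\kappa=0$ gives the Euclidean ball, and the values $\kappa\in(0,1)$ give hyperbolic balls of all radii. Symbols without the subscript $g$ are Euclidean from now on. Since $\ell$ is constant on $S:=\partial B$, we use the Euclidean measure on $S$, which changes $\sigma_{p,q}$ and $h$ by constant factors only.

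Fix $s\in(0,R-r)$. We take $c_s=ae_1$ with $a\in(0,1)$. Then $K_s$ is a Euclidean ball with some radius $\varrho$ and center $\bar ae_1$, where $\bar a>0$. A function is \textit{axially symmetric} if it depends only on $x_1$ and $\rho=|(x_2,\dots,x_N)|$. A smooth axially symmetric function is a smooth function of $(x_1,\rho^2)$, see \cite{whitney}. In particular, its restriction to $S$ is a smooth function of $t=x_1\in[-1,1]$. For such restrictions, primes denote derivatives in $t$.

Consider the vector fields
$$
X_0=x_1e_2-x_2e_1,\qquad T_i=(1+\kappa|x|^2)e_i-2\kappa x_ix,\qquad X_\beta=X_0-\beta T_2.
$$
They are Killing fields of $g$, that is, each of them satisfies
\begin{equation}\label{eq:killing}
DX+(DX)^{T}=2\phi I,\qquad X\cdot\nabla\ell=-\phi\ell
\end{equation}
for some function $\phi$. Indeed, $\phi=0$ for $X_0$ and $\phi=-2\kappa x_i$ for $T_i$. We let $\beta$ range over $[0,\beta_s]$, where
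$$
\beta_s=\frac a{1+\kappa a^2}.
$$
The field $X_{\beta_s}$ vanishes at $c_s$. Hence it generates rotations about $c_s$ and is tangent to $\partial K_s$. We also put
\begin{equation}\label{eq:param}
b=(1+\kappa)\beta,\qquad k=\frac{1-\kappa}{1+\kappa}\in(0,1],\qquad\mu(t)=1-bt.
\end{equation}
The inequality $(1-a)(1-\kappa a)>0$ shows that $0\leqslant b<1$, and so $\mu>0$ on $[-1,1]$.

For $\varepsilon\geqslant0$, consider the equation
\begin{equation}\label{eq:reg}
\dv J=0,\qquad J=m\nabla u,\qquad m=\ell^{N-2}\left(\varepsilon+\ell^{-2}|\nabla u|^2\right)^{\frac{p-2}2}.
\end{equation}
For $\varepsilon=0$ this is $\Delta_pu=0$. In the rest of this section, $u$ is a smooth axially symmetric solution of \eqref{eq:reg} on a set where $\varepsilon+|\nabla u|^2>0$. The matrix
$$
A=mI+\tilde m\,\nabla u\otimes\nabla u,\qquad\tilde m=\frac{(p-2)m}{\varepsilon\ell^2+|\nabla u|^2},
$$
satisfies $A\geqslant\min\{1,p-1\}\,mI$. Define $Z_\beta=X_\beta\cdot\nabla u$. Since $\partial_2u=x_2u_\rho/\rho$, we have
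$$
Z_\beta=x_2z_\beta,\qquad z_\beta=\left(x_1-\beta(1+\kappa|x|^2)\right)\frac{u_\rho}\rho-\partial_1u+2\kappa\beta\,x\cdot\nabla u.
$$
The function $z_\beta$ is smooth, axially symmetric, and affine in $\beta$.

\begin{lemma}\label{lem:lin}
Let $X=X_\beta$ and $Z=Z_\beta$. Then
\begin{gather}
X\cdot\nabla\left(\ell^{-2}|\nabla u|^2\right)=2\ell^{-2}\nabla u\cdot\nabla Z,\label{eq:grad}\\
(A\nabla Z)^i=\sum_{l}\partial_l\left(J^iX^l-X^iJ^l\right),\qquad\dv(A\nabla Z)=0.\label{eq:lin}
\end{gather}
\end{lemma}
\begin{proof}
We have $(X\cdot\nabla)\nabla u=\nabla Z-(DX)^T\nabla u$. Together with \eqref{eq:killing}, this gives \eqref{eq:grad}, and therefore
$$
X\cdot\nabla m=-(N-2)\phi m+\tilde m\,\nabla u\cdot\nabla Z.
$$
Since $\dv X=N\phi$, it follows that
$$
(X\cdot\nabla)J-(J\cdot\nabla)X+J\dv X=A\nabla Z+\left(-(N-2)-2+N\right)\phi J=A\nabla Z.
$$
As $\dv J=0$, this is the first identity in \eqref{eq:lin}. The second one follows from the antisymmetry of $J^iX^l-X^iJ^l$.
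\end{proof}

The function $Z_\beta$ vanishes on the axis of symmetry, so we work with $z_\beta$ instead. The next lemma shows that the maximum principle remains available for it, including at the points of the axis.

\begin{lemma}\label{lem:hopf}
Let $u$ be as above on $\overline{\Omega_s}$. Assume that $z=z_\beta$ satisfies $z\geqslant0$ and $z\not\equiv0$. Then $z>0$ in $\Omega_s$, and $\partial_\nu z<0$ at each zero of $z$ on $S$.
\end{lemma}
\begin{proof}
Substituting $Z=x_2z$ into $\dv(A\nabla Z)=0$, we get
$$
\dv(A\nabla z)+2m\frac{z_\rho}\rho+2\tilde m\frac{u_\rho}\rho\nabla u\cdot\nabla z+\frac{\dv(Ae_2)}{x_2}\,z=0.
$$
Here $\dv(Ae_2)=\partial_2m+\dv(\tilde m\,\partial_2u\,\nabla u)$ is the product of $x_2$ and a smooth axially symmetric function. Hence
\begin{equation}\label{eq:lift}
m\left(z_{x_1x_1}+z_{\rho\rho}+\frac N\rho z_\rho\right)+\tilde m\,D^2z(\nabla u,\nabla u)+d_1z_{x_1}+d_2z_\rho+d_0z=0
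\end{equation}
with bounded coefficients $d_i=d_i(x_1,\rho)$. Regard all functions in \eqref{eq:lift} as axially symmetric functions on the shell in $\mathbb R^{N+2}$ having the same meridian section as $\Omega_s$. They remain smooth, and the expression in parentheses becomes the Laplacian of $z$. So \eqref{eq:lift} is a uniformly elliptic equation with bounded coefficients in a smooth domain of $\mathbb R^{N+2}$. Since $z\geqslant0$, it is a supersolution of the equation with $d_0$ replaced by $\min\{d_0,0\}$. The strong maximum principle and the Hopf lemma \cite[Theorem~3.5 and Lemma~3.4]{GT} complete the proof.
\end{proof}

We now compute the conormal derivative of $z_\beta$ at a zero on the outer sphere.

\begin{lemma}\label{lem:touch}
Let $u$ be as above on $\overline{\Omega_s}$, and let $h=J\cdot\nu$ on $S$. Assume that $z=z_\beta$ is nonnegative on $S$. Then, at each zero of $z$ on $S$,
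\begin{equation}\label{eq:touch}
(A\nu\cdot\nu)\,\partial_\nu z=-\left(\mu+\frac{k^2b^2(1-t^2)}\mu\right)h'+b\,\Lambda\,h,
\end{equation}
where
$$
\Lambda=(N-1)(1-k^2)+k^2\,\frac{(N-2)\mu+1-b^2}{\mu^2}>0.
$$
\end{lemma}
\begin{proof}
Write $X=X_\beta$ and $Z=Z_\beta$, and denote tangential components on $S$ by the superscript $\top$. By \eqref{eq:lin},
$$
x\cdot A\nabla Z=\dv\left((x\cdot J)X-(x\cdot X)J\right).
$$
The field on the right is tangent to all spheres centered at the origin. Consequently,
\begin{equation}\label{eq:surf}
A\nabla Z\cdot\nu=\dv_S\left(hX^\top-(X\cdot\nu)J^\top\right)\quad\text{on }S.
\end{equation}
With $j=-m\,(u|_S)'$ and the notation \eqref{eq:param}, we have on $S$
$$
X\cdot\nu=-kb\,x_2,\qquad X^\top=X_0-b\nabla_Sx_2,\qquad J^\top=-j\nabla_St.
$$
Recall that $\nabla_Sx_i\cdot\nabla_Sx_l=\delta_{il}-x_ix_l$ and $\Delta_Sx_i=-(N-1)x_i$. Thus
$$
X^\top\cdot\nabla_St=-\mu x_2,\qquad\dv_SX^\top=(N-1)b\,x_2,\qquad\dv_S(x_2j\nabla_St)=x_2\left((1-t^2)j'-Ntj\right).
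$$
The equality $mZ=J\cdot X$ now reads
\begin{equation}\label{eq:mz}
mz=\mu j-kb\,h.
\end{equation}
Moreover, $Ae_2\cdot\nu=x_2\,d$ with the smooth function $d=m+\tilde m(u_\rho/\rho)\partial_\nu u$. Dividing \eqref{eq:surf} by $x_2$, we obtain
\begin{equation}\label{eq:bc}
A\nabla z\cdot\nu+d\,z=-\mu h'+(N-1)b\,h+kb\left(Ntj-(1-t^2)j'\right).
\end{equation}
By continuity, \eqref{eq:mz} and \eqref{eq:bc} hold on the whole of $S$.

Consider a zero of $z$ on $S$. It is a minimum point of $z|_S$, so $\nabla_Sz=0$, and the left-hand side of \eqref{eq:bc} equals $(A\nu\cdot\nu)\partial_\nu z$. At this point \eqref{eq:mz} yields
$$
j=\frac{kb\,h}\mu,\qquad(1-t^2)j'=(1-t^2)\,kb\left(\frac{h'}\mu+\frac{bh}{\mu^2}\right).
$$
The second equality follows from $z=z'=0$ if $|t|<1$, and is trivial if $|t|=1$. Substitution into \eqref{eq:bc} gives \eqref{eq:touch} with
$$
\Lambda=N-1+k^2\left(\frac{Nbt}\mu-\frac{b^2(1-t^2)}{\mu^2}\right).
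$$
Since $bt=1-\mu$, we have
$$
(N-1)\mu^2+Nbt\mu-b^2(1-t^2)=(N-2)\mu+1-b^2,
$$
which brings $\Lambda$ to the stated form. It is positive because $N\geqslant2$, $0<k\leqslant1$, $\mu>0$, and $0\leqslant b<1$.
\end{proof}

\section{Sliding the center of rotation}\label{sec:slide}

In this section we prove Theorem~\ref{thm:2}. In our coordinates, an admissible $h$ is a nonincreasing function of $t$. For $\varepsilon\geqslant0$, define the strictly convex and coercive functional
$$
E_{\varepsilon,h}[v]=\frac1p\int_{\Omega_s}\ell^N\left(\varepsilon+\ell^{-2}|\nabla v|^2\right)^{\frac p2}dx-\int_Shv\,dS,\qquad v\in V_s.
$$
Its minimizer is unique, and hence axially symmetric. It solves \eqref{eq:reg} with $J\cdot\nu=h$ on $S$. For $\varepsilon=0$ it is the solution of \eqref{M}. We begin with the nondegenerate case.

\begin{proposition}\label{prop:slide}
Let $\varepsilon>0$, and let $h\in C^\infty[-1,1]$ satisfy $h>0$ and $h'\leqslant0$. Then the minimizer $u$ of $E_{\varepsilon,h}$ satisfies $z_{\beta_s}\geqslant0$ in $\overline{\Omega_s}$.
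\end{proposition}
\begin{proof}
By Remark~\ref{rem:reg1}, $u\in C^\infty(\overline{\Omega_s})$, and $\nabla u=|\nabla u|\,(x-\bar ae_1)/\varrho\neq0$ on $\partial K_s$. We can write
$$
X_\beta=\frac\beta{\beta_s}X_{\beta_s}+\left(1-\frac\beta{\beta_s}\right)X_0.
$$
Since $X_{\beta_s}$ is tangent to $\partial K_s$ and $X_0\cdot(x-\bar ae_1)=\bar ax_2$, we get
\begin{equation}\label{eq:inner}
z_\beta=\left(1-\frac\beta{\beta_s}\right)\frac{\bar a}\varrho|\nabla u|>0\quad\text{on }\partial K_s\quad\text{for all }\beta\in[0,\beta_s).
\end{equation}

First we show that $z_0\geqslant0$. In $\Omega_s^+=\Omega_s\cap\{x_2>0\}$ we have $\dv(A\nabla Z_0)=0$. The function $Z_0$ vanishes on $\{x_2=0\}$ and is nonnegative on $\partial K_s\cap\{x_2>0\}$. On $S\cap\{x_2>0\}$, identity \eqref{eq:surf}, whose derivation used no sign assumption, gives
$$
A\nabla Z_0\cdot\nu=-x_2h'\geqslant0.
$$
Testing the equation with $Z_0^-=\max\{-Z_0,0\}$, we find that $\int_{\Omega_s^+}A\nabla Z_0^-\cdot\nabla Z_0^-\,dx\leqslant0$. Hence $Z_0^-=0$ in $\Omega_s^+$, and $z_0\geqslant0$ in $\overline{\Omega_s}$ by symmetry and continuity.

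Now let $\beta$ be the largest number in $[0,\beta_s]$ for which $z_\beta\geqslant0$ in $\overline{\Omega_s}$, and suppose that $\beta<\beta_s$. By \eqref{eq:inner} and Lemma~\ref{lem:hopf}, $z_\beta>0$ in $\Omega_s\cup\partial K_s$. At a zero of $z_\beta$ on $S$, Lemma~\ref{lem:hopf} would give $\partial_\nu z_\beta<0$, whereas Lemma~\ref{lem:touch} would give $\partial_\nu z_\beta\geqslant0$. Therefore $z_\beta>0$ on the compact set $\overline{\Omega_s}$. This inequality persists when $\beta$ is slightly increased, contrary to the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Write $X=X_{\beta_s}$ and $Z=X\cdot\nabla u$. In the half-plane $\{x_2>0,\ x_3=\dots=x_N=0\}$, the field $X$ is a constant multiple of $\partial_\theta$. The multiple is positive, since $X\cdot e_1=-x_2(1-2\kappa\beta_sx_1)<0$ at the points of this half-plane lying in $B$.

\textit{Step 1. The weak inequality.} By truncating $h$, mollifying it in $t$, and adding small constants, we find functions $h_n\in C^\infty[-1,1]$ such that $h_n>0$, $h_n'\leqslant0$, and $h_n\to h$ in $L^{q/(q-1)}(S)$. Let $u_n$ be the minimizer of $E_{1/n,h_n}$. Comparison with the zero function, together with the Poincar\'e and trace inequalities, shows that $\{u_n\}$ is bounded in $V_s$. Furthermore,
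$$
E_{0,h}[u_n]\leqslant E_{1/n,h_n}[u_n]+o(1)\leqslant E_{1/n,h_n}[u]+o(1)=E_{0,h}[u]+o(1).
$$
By weak lower semicontinuity and uniqueness of the minimizer, $u_n\to u$ weakly in $V_s$. Proposition~\ref{prop:slide} gives $x_2\,X\cdot\nabla u_n\geqslant0$, and this inequality passes to the weak limit. Thus $Z\geqslant0$ in $\Omega_s^+$, that is, $\partial_\theta u\geqslant0$.

\textit{Step 2. An alternative near the inner sphere.} By Remark~\ref{rem:reg2}, there is a collar
$$
U=\{x:\ r<\mathrm{dist}_g(x,c_s)<r+\delta\},\qquad\overline U\subset B,
$$
such that $u$ is smooth and $\nabla u\neq0$ in $\overline U$. By Lemma~\ref{lem:lin} with $\varepsilon=0$, the function $Z$ is a nonnegative solution of a uniformly elliptic equation in the connected set $U^+=U\cap\{x_2>0\}$. Hence either $Z\equiv0$ or $Z>0$ in $U^+$.

\textit{Step 3. The case $Z\equiv0$ is impossible.} In this case $u$ does not depend on $\theta$ in $U$. Being axially symmetric, it is radial about $c_s$ there. So $u=CG$ in $U$, where $C>0$ and $G$ is the radial $p$-harmonic function \eqref{eq:G}.

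Let $O$ be the interior of $\{x\in\Omega_s:u=CG\}$. At any point of $\overline O\cap\Omega_s$ we have $\nabla u=C\nabla G\neq0$, since $u\in C^1(\Omega_s)$. Both functions are then real analytic near this point, and so the point belongs to $O$. As $\Omega_s$ is connected, $u=CG$ in $\Omega_s$.

In particular, $u$ is smooth and has no critical points in $\overline{\Omega_s}$, and $z_{\beta_s}\equiv0$. The datum $h$ agrees a.e. with the smooth function $J\cdot\nu$. Thus Lemma~\ref{lem:touch} applies with $\varepsilon=0$ at every point of $S$. Since $h'\leqslant0$, it yields $b\Lambda h\leqslant0$ on $S$. But $b=(1+\kappa)\beta_s>0$, $h\geqslant0$, and $h\not\equiv0$, a contradiction.

\textit{Step 4. Conclusion.} We have $Z>0$ in $U^+$ and $Z=0$ on $\partial K_s$, where $\nabla u$ is a nonzero normal vector pointing into $U$. By the Hopf lemma, $\nabla u\cdot\nabla Z>0$ on $\partial K_s\cap\{x_2>0\}$. Since $|\nabla_gu|_g^2=\ell^{-2}|\nabla u|^2$, identity \eqref{eq:grad} shows that $\partial_\theta|\nabla_gu|_g^2>0$ on $\partial K_s$ for $0<\theta<\pi$.
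\end{proof}

\section{Optimization problem in shells}\label{sec:pert}

In this section we prove Theorem~\ref{thm:1}. The Killing field $T_1$ is tangent to the $x_1$-axis and has unit $g$-length on it. Hence its flow at time $\tau$ is an isometry taking $K_s$ to $K_{s+\tau}$. Given $s\in[0,R-r)$, take $\chi\in C_0^\infty(B)$ equal to $1$ near $K_s$, and let $\Phi_\tau$ be the flow of $Y=\chi T_1$. For small $|\tau|$, with $\tau\geqslant0$ if $s=0$, the map
$$
v\mapsto v\circ\Phi_\tau^{-1}
$$
is a bijection of $V_s$ onto $V_{s+\tau}$ which preserves traces on $S$. It changes $\int_B|\nabla_gv|_g^p\,dv_g$ by a factor $1+O(\tau)$, uniformly in $v$. This proves the following fact.

\begin{lemma}\label{lem:cont}
The function $\sigma_{p,q}$ is continuous on $[0,R-r)$.
\end{lemma}

Next we determine the sign of the first variation.

\begin{proposition}\label{prop:had}
Let $s$, $h$, and $u$ be as in Theorem~\ref{thm:2}, and let $\chi$ be supported in $K_s\cup U$, where $U$ is the collar from the proof of that theorem. Then the function
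$$
\mathcal D(\tau)=\int_B|\nabla_g(u\circ\Phi_\tau^{-1})|_g^p\,dv_g
$$
is differentiable at $\tau=0$, and
$$
\mathcal D'(0)=(p-1)\int_{\partial K_s}|\nabla_gu|_g^p\cos\theta\,dS_g<0.
$$
\end{proposition}
\begin{proof}
In this proof all operations refer to the metric $g$. The flow is the identity outside $K_s\cup U$, and $u$ is smooth with $\nabla u\neq0$ in $\overline U$. Changing variables and differentiating, we obtain
$$
\mathcal D'(0)=\int_U\left(|\nabla u|^p\dv Y-p|\nabla u|^{p-2}\langle\nabla_{\nabla u}Y,\nabla u\rangle\right)dv.
$$
Since $\Delta_pu=0$, the integrand is the divergence of $|\nabla u|^pY-p|\nabla u|^{p-2}\langle Y,\nabla u\rangle\nabla u$. Let $n$ be the unit normal to $\partial K_s$ pointing out of $K_s$. On $\partial K_s$ we have $\nabla u=|\nabla u|n$ and $Y=T_1$, so the divergence theorem gives
$$
\mathcal D'(0)=(p-1)\int_{\partial K_s}|\nabla u|^p\langle T_1,n\rangle\,dS.
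$$
The scalar product of a Killing field with the velocity of a geodesic is constant along that geodesic. Applying this to the radii of $K_s$, we get $\langle T_1,n\rangle=\cos\theta$.

Finally, $\cos\theta$ has zero mean on $\partial K_s$. Hence the integral does not change if we subtract from $|\nabla u|^p$ its value at $\theta=\pi/2$. By Theorem~\ref{thm:2}, the resulting integrand is negative for all $\theta\neq\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $s\in(0,R-r)$. By Lemma~\ref{lem:sym}, problem \eqref{eq:sigma} has a nonnegative minimizer $u$ whose trace is a nonincreasing function of $t$.

If $q>1$, the Lagrange multiplier rule shows that $u$ solves \eqref{M} with $h=\sigma_{p,q}(s)u^{q-1}$, and this datum is admissible. If $q=1$, then $u$ also minimizes the energy under the linear constraint $\int_Sv\,dS=1$. Hence it solves \eqref{M} with a positive constant $h$, which is admissible as well.

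The function $u\circ\Phi_\tau^{-1}$ is a competitor for $\sigma_{p,q}(s+\tau)$. Therefore
$$
\sigma_{p,q}(s+\tau)-\sigma_{p,q}(s)\leqslant\mathcal D(\tau)-\mathcal D(0),
$$
and \eqref{eq:dini} follows from Proposition~\ref{prop:had}. A continuous function whose upper right Dini derivative is negative at every interior point of an interval is strictly decreasing on that interval. In view of Lemma~\ref{lem:cont}, the proof is complete.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

Here we collect the auxiliary facts used above. The first is proved by the standard method of selecting an extremal function and polarizing it, cf.\ \cite{BT,BS}.

\begin{lemma}\label{lem:sym}
Let $s\in(0,R-r)$ and $q\in[1,p_*)$. Then \eqref{eq:sigma} has a nonnegative minimizer whose trace on $S$ coincides a.e. with a nonincreasing function of $x_1$.
\end{lemma}
\begin{proof}
The trace embedding $V_s\to L^q(S)$ is compact. Hence the set of nonnegative minimizers of \eqref{eq:sigma} is nonempty and weakly compact, and it contains a function $u$ with the least value of $\mathcal I[u]=\int_Sx_1u^q\,dS$.

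Let $e$ be a unit vector with $e\cdot e_1>0$. Put $H=\{x\cdot e<0\}$ and $x^e=x-2(x\cdot e)e$, and define the polarization
$$
u^H(x)=\begin{cases}\max\{u(x),u(x^e)\},&x\in B\cap H,\\ \min\{u(x),u(x^e)\},&x\in B\setminus H.\end{cases}
$$
For $x\in H$ we have $|x^e|=|x|$ and $x_1^e>x_1$. Thus $x\in K_s\cap H$ implies $x^e\in K_s$, and so $u^H\in V_s$. For a.e. pair $\{x,x^e\}$, polarization only permutes the two values of $|\nabla u|$, and it acts in the same way on the values of the trace. Since $\ell$ is radial, $u^H$ is again a minimizer. By the choice of $u$,
$$
0\geqslant\mathcal I[u]-\mathcal I[u^H]=\int_{S\cap H}(x_1^e-x_1)\left(u^q(x^e)-u^q(x)\right)^+dS.
$$
Hence $u(x)\geqslant u(x^e)$ for a.e. $x\in S\cap H$.

Let $x,y\in S$ be Lebesgue points of the trace with $x_1<y_1$. For $e=(y-x)/|y-x|$ we have $x\in H$ and $x^e=y$. Averaging over small spherical caps, we get $u(x)\geqslant u(y)$. Now let $F(t)$ be the supremum of $u$ over the Lebesgue points $y$ with $y_1>t$. Then $F$ is nonincreasing, and $F(x_1)\leqslant u(x)\leqslant F(x_1-0)$ at each Lebesgue point $x$ with $|x_1|<1$. Since $F$ has at most countably many jumps, $u=F(x_1)$ a.e. on $S$.
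\end{proof}

\begin{remark}\label{rem:reg1}
Let $\varepsilon>0$, let $h$ be smooth and positive, and let $u$ minimize $E_{\varepsilon,h}$. Testing with $u^-$ gives $u\geqslant0$. Equation \eqref{eq:reg} has solutions which are radial about $c_s$, vanish on $\partial K_s$, and have arbitrarily large flux. Since geodesics from $c_s$ meet $S$ transversally, one of these solutions satisfies $J\cdot\nu\geqslant\max h$ on $S$. By weak comparison, it bounds $u$ from above.

Bounded weak solutions of \eqref{eq:reg} are of class $C^{1,\gamma}$ up to a smooth boundary component carrying smooth Dirichlet or conormal data \cite[Theorems~1 and~2]{lieberman}. As $\varepsilon>0$ and $\nabla u$ is bounded, the equation is uniformly elliptic with smooth structure, and the classical theory \cite{LU} gives $u\in C^\infty(\overline{\Omega_s})$. By the strong maximum principle and the Hopf lemma, $u>0$ in $\Omega_s$ and $\nabla u\neq0$ on $\partial K_s$.
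\end{remark}

\begin{remark}\label{rem:reg2}
Let $\omega(\tau)$ be the area of a geodesic sphere of radius $\tau$ in $M$. The $p$-harmonic functions which are radial about $c_s$ and vanish on $\partial K_s$ are the multiples of
\begin{equation}\label{eq:G}
G(x)=\int_r^{\mathrm{dist}_g(x,c_s)}\omega(\tau)^{-\frac1{p-1}}\,d\tau.
\end{equation}
This function is real analytic and has no critical points in $M\setminus\{c_s\}$.

Let $u$ solve \eqref{M} with an admissible $h$. Then $u\geqslant0$ and $u\not\equiv0$, so $u>0$ in $\Omega_s$ by the Harnack inequality. Moreover, $u$ is locally bounded and locally of class $C^{1,\gamma}$ in $\Omega_s\cup\partial K_s$, see \cite{LU,tolksdorf,lieberman}. Comparison with a small multiple of $G$ in a collar of $\partial K_s$ shows that $\nabla u\neq0$ on $\partial K_s$. Near any point where $\nabla u\neq0$, the equation is uniformly elliptic with analytic structure. Hence $u$ is smooth up to $\partial K_s$ in a sufficiently thin collar, and real analytic near each noncritical interior point \cite{morrey}.
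\end{remark}

\end{document}
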